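\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oC}{{\mathbb C}}
\newcommand{\on}{{\mathsf n}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\WF}{\mathrm{WF}}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\begin{center}
{\Large\bf An exact description of the Moyal multiplier algebras\\[2pt] of the spaces of type S}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The left, right and two-sided Moyal multiplier algebras of the generalized Gel'fand-Shilov spaces are determined, together with their topologies. The known inclusion theorems are replaced by a necessary and sufficient condition on the short-time Fourier transform. It holds for inductive and projective spaces and for every noncommutativity matrix $\theta$, degenerate or not. A dichotomy follows: the left multiplier algebras corresponding to different $\theta$ either all coincide or are pairwise incomparable. For $S^\beta_\alpha$ with $\alpha>\beta$, the Moyal multipliers are precisely the pointwise multipliers. For $S^\beta_\beta$, they are the functionals whose global wave front set avoids two linear subspaces, and their algebra determines $\theta$ up to sign. For $S^{1/2}_{1/2}$, the multiplier property can be tested on a single Gaussian.
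\end{abstract}

\noindent MSC classes: 53D55, 81S30, 46F05, 46F15, 46E10, 42B10

\section{Introduction and motivation}

This paper takes up the problem, studied by Soloviev in~\cite{S11}, of describing the Moyal multipliers of the Gel'fand-Shilov spaces $S^\beta_\alpha(\oR^d)$~\cite{GS}. Let $\theta$ be a real antisymmetric $d\times d$ matrix and let $\hat f(p)=\int e^{-ip\xi}f(\xi)d\xi$. The Moyal product of two functions in the Schwartz space $S$ is
\begin{equation}
(f\star_\theta g)(\xi)=\frac1{(2\pi)^{2d}}\iint\hat f(p)\hat g(q)\,e^{i(p+q)\xi-\frac i2p\theta q}\,dp\,dq.
\label{star}
\end{equation}
If a test function space $E$ is an algebra under this product, as $S^\beta_\alpha$ is for $\alpha\ge\beta$~\cite{S07}, then one factor may be taken in the dual space $E'$. The functionals $u$ with $u\star_\theta E\subset E$ form the left multiplier algebra $\M_{\theta,L}(E)$. The right algebra $\M_{\theta,R}(E)$ is defined in the same way, and $\M_\theta(E)$ is their intersection. For $E=S$, the construction is due to Antonets~\cite{A} and was developed in~\cite{GBV}. At $\theta=0$, it gives the space $M(E)$ of pointwise multipliers, which Palamodov~\cite{P} described explicitly for $S^\beta_\alpha$, along with the space $C(E)$ of convolution multipliers.

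The main result of~\cite{S11} (Theorems 6 and 7 there) consists of two inclusions for the duals of Palamodov's spaces:
\begin{equation}
C'(S^\beta_\alpha)\subset\M_\theta(S^\beta_\alpha)\quad(\alpha\ge\beta),\qquad
M'(S^\beta_\beta)\subset\M_\theta(S^\beta_\beta)\quad(\det\theta\ne0).
\label{old}
\end{equation}
They were later extended to a class of nuclear spaces~\cite{S12a} and to the spaces of type $S$ defined by general sequences~\cite{S19,S20}. The strongest version known to us is that of~\cite{S21}, where the first inclusion is shown to be continuous for both the inductive and the projective spaces of this class. All these theorems give sufficient conditions only.

Here we give a necessary and sufficient condition in the generality of~\cite{S21}, and for arbitrary $\theta$. For $S^\beta_\alpha$ with $\alpha\ge\beta>0$, it says that a functional $u$ is a left multiplier if and only if for every $\eta>0$ there are $\delta,C>0$ such that its short-time Fourier transform $Vu$ satisfies
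\begin{equation}
|Vu(x,p)|\le C\exp\left\{\eta\,|x+\tfrac12\theta p|^{1/\alpha}-\delta\,|p|^{1/\beta}\right\}.
\label{gev}
\end{equation}
We also identify the operator topology in terms of $Vu$. It follows that, as locally convex spaces,
\begin{equation}
\M_{\theta,L}(S^\beta_\alpha)=\M_{\theta,R}(S^\beta_\alpha)=\M_\theta(S^\beta_\alpha)=M(S^\beta_\alpha)\qquad\text{for $\alpha>\beta$ and all $\theta$.}
\label{rigid}
\end{equation}
In this range, therefore, Palamodov's description of the multipliers survives the deformation unchanged. On the diagonal $\alpha=\beta$ the behavior is the opposite: $\M_\theta\subset\M_{\theta'}$ only if $\theta'=\pm\theta$.

Several of the tools come from earlier work. The short-time Fourier transform was applied to the spaces of type $S$ by Gr\"ochenig and Zimmermann~\cite{GZ}. It was applied to undeformed multipliers and convolutors by Bargetz and Ortner~\cite{BO}, Debrouwere and Vindas~\cite{DV}, and Debrouwere and Neyt~\cite{DN1}, and we follow their general strategy. For $S^\beta_\beta$ and symplectic $\theta$, the Weyl transforms of the multipliers were characterized as operators in~\cite{S12b}. In that special case, \eqref{gev} is the estimate suggested by combining~\cite{S12b} with the known relation between the Gabor matrix of an operator and the short-time Fourier transform of its symbol~\cite{Gr}. Sufficient conditions for continuity of operators on Gel'fand-Shilov spaces were given in terms of symbols in~\cite{CT}, and in terms of wave front sets of kernels in~\cite{W}. Our proof does not use the Weyl correspondence, and so needs neither the Fourier invariance of $E$ nor the invertibility of $\theta$.

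Section~II fixes the definitions. In Sec.~III, we estimate the star product of a wave packet with a test function. The main theorem is proved in Sec.~IV. In Sec.~V, we prove~\eqref{rigid} and find, for general defining sequences, exactly when the algebras depend on $\theta$. Section~VI treats the spaces $S^\beta_\alpha$. There we put the criterion in microlocal form, compare it with~\eqref{old}, and show that for $\beta>0$ the multiplier algebras are not reflexive. The Gaussian test for $S^{1/2}_{1/2}$ is the subject of Sec.~VII, and Sec.~VIII contains some final comments. Two integral identities are verified in the Appendix.

\section{The generalized spaces of type S and their multipliers}

Let $a=(a_n)$ and $b=(b_n)$ be nondecreasing, logarithmically convex sequences with $a_0=b_0=1$. As in~\cite{S21}, we assume that each of them satisfies $c_{k+n}\le KH^{k+n}c_kc_n$, and we take $K\ge1$, $H\ge2$. Logarithmic convexity gives $c_kc_n\le c_{k+n}$. The counterpart of the condition $\alpha\ge\beta$, assumed throughout, is
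\begin{equation}
b_n\le C_0H_0^na_n.
\label{ba}
\end{equation}
We also assume that $a_n^{1/n}\to\infty$, since otherwise the spaces below are trivial. With $|x|=\max_j|x_j|$, we put
\[
w_c(x)=\sup_n\frac{|x|^n}{c_n},\qquad v_c(x)=\frac1{w_c(x)}\qquad(c=a,b).
\]
The function $w_a$ is finite. The function $w_b$ may take the value $\infty$, and then $v_b$ vanishes; we use the convention $0\cdot\infty=0$. We have $v_c\le1$, with equality for $|x|\le1$. The assumptions give directly
\begin{equation}
\begin{gathered}
w_a(x+y)\le w_a(2x)\,w_a(2y),\qquad v_c(Hx)\le Kv_c(x)^2,\\
v_c(x)\le C_N(1+|x|)^{-N}\ \text{ for all $N$},\qquad v_b(H_0x)\le C_0v_a(x).
\end{gathered}
\label{w}
\end{equation}

Let $E_A$, $A>0$, be the Banach space of smooth functions on $\oR^d$ with the norm
\[
\|f\|_A=\sup_{\xi,\on}\frac{w_a(\xi/A)\,|\partial^\on f(\xi)|}{A^{|\on|}b_{|\on|}},
\]
which decreases as $A$ increases. From now on, $E$ is one of the two spaces
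\[
S^{\{b\}}_{\{a\}}=\injlim_{A\to\infty}E_A,\qquad S^{(b)}_{(a)}=\projlim_{A\to0}E_A,
\]
and we suppose that $E\ne\{0\}$. The inductive space with $a_n=n!^\alpha$ and $b_n=n!^\beta$ is $S^\beta_\alpha$, and the value $\beta=0$ is allowed. Where the two cases differ, the projective version is given in square brackets. We say that a statement holds \emph{for enough pairs} $(A,B)$ if
\begin{center}
for every $A>0$ it holds for some $B>0$\quad[for every $B>0$ it holds for some $A>0$].
\end{center}
Constants denoted by $C$ may depend on indices such as $A$ and $B$.

The ratio of the weights in $\|\cdot\|_{HA}$ and $\|\cdot\|_A$ is at most $Kv_a(\xi/HA)H^{-|\on|}$, which tends to zero as $|\xi|+|\on|\to\infty$. Hence, on a bounded subset of $E_A$, convergence in $E_{HA}$ is the same as locally uniform convergence of all derivatives. This has two consequences. First, the embeddings $E_A\to E_{HA}$ are compact, so a subset of $E$ is bounded if and only if it is bounded in some [every] $E_A$~\cite{MV}. Second, let $F_z(\xi)$, $z\in\oR^k$, have $\xi$-derivatives jointly continuous in $(z,\xi)$. If $\|F_z\|_A$ is locally bounded for some [every] $A$, then $z\mapsto F_z$ is continuous with values in $E$. If moreover $\|F_z\|_A\le C(1+|z|)^{-k-1}$ for some [every] $A$, then $\int F_z\,dz$ converges absolutely in $E$ and commutes with the elements of $E'$. All our vector-valued integrals are of this kind.

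The space $E$ is an algebra under $\star=\star_\theta$ with separately continuous multiplication; this is also contained in Lemma~2 below. For $u\in E'$ and $f,g\in E$, one sets
\[
\langle u\star f,g\rangle=\langle u,f\star g\rangle,\qquad\langle f\star u,g\rangle=\langle u,g\star f\rangle.
\]
For $u\in E$, identified with the functional $g\mapsto\int ug\,d\xi$, this agrees with~\eqref{star}. If $u\in\M_{\theta,L}(E)$, the map $f\mapsto u\star f$ has a closed graph and is hence continuous on $E$. As in~\cite{S11}, we give $\M_{\theta,L}(E)$ the topology of bounded convergence. It is defined by the seminorms
\begin{equation}
u\mapsto\sup_{f\in Q}\nu(u\star f),
\label{op}
\end{equation}
where $Q\subset E$ is bounded and $\nu$ is a continuous seminorm on $E$. The right algebra is topologized similarly, and $\M_\theta(E)$ carries the least upper bound of the two topologies. Since $f\star_\theta g=g\star_{-\theta}f$, we have
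\begin{equation}
\M_{\theta,R}(E)=\M_{-\theta,L}(E),
\label{LR}
\end{equation}
so it is enough to study left multipliers. We write $M(E)=\M_0(E)$.

Finally, let $\E_{A,B}$ be the space of smooth functions with $|\partial^\on u(\xi)|\le CB^{|\on|}b_{|\on|}w_a(\xi/A)$. The Palamodov spaces are
\[
\E=\bigcap_A\bigcup_B\E_{A,B},\quad\breve\E=\bigcup_B\bigcap_A\E_{A,B}\qquad
\Bigl[\,\E=\bigcap_B\bigcup_A\E_{A,B},\quad\breve\E=\bigcup_A\bigcap_B\E_{A,B}\Bigr].
\]
It is known that $C'(E)=\breve\E$, see Theorem~2 of~\cite{S11} for $S^\beta_\alpha$ and~\cite{S21} for the general case.

\section{Star products of wave packets with test functions}

We put
\[
T_yf(\xi)=f(\xi-y),\qquad L_pf(\xi)=e^{ip\xi}f(\xi+\tfrac12\theta p),\qquad R_pf(\xi)=e^{ip\xi}f(\xi-\tfrac12\theta p).
\]
Performing one of the integrations in~\eqref{star} gives
\begin{equation}
f\star g=(2\pi)^{-d}\int\hat f(p)\,L_pg\,dp=(2\pi)^{-d}\int\hat g(q)\,R_qf\,dq.
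\label{LRint}
\end{equation}
By the antisymmetry of $\theta$, we have $L_pR_q=R_qL_p$, and so $L_p(f\star g)=(L_pf)\star g$. Also, $T_y(f\star g)=T_yf\star T_yg$.

\medskip
{\bf Lemma~1:} {\it There is a number $r\ge1$, depending only on $a$, $b$ and $\theta$, such that for all $A>0$ and $f\in E_A$,
\begin{gather}
v_a(y/A)\,\|T_yf\|_{2A}\le\|f\|_A,\label{T}\\
v_b(rp/A)\,\bigl(\|L_pf\|_{4A}+\|R_pf\|_{4A}\bigr)\le C\|f\|_A,\label{L}\\
|\hat f(p)|\le C\|f\|_A\,v_b(p/A),\label{F}
\end{gather}
with $C$ independent of $f$ and $p$.

Proof.} Inequality~\eqref{T} follows from $w_a(\xi/2A)\le w_a((\xi-y)/A)\,w_a(y/A)$. Since $v_b(p/A)|p|^k\le A^kb_k$ and $b_kb_n\le b_{k+n}$, the Leibniz rule gives
\begin{equation}
v_b(p/A)\,\|e^{ip(\cdot)}f\|_{2A}\le\|f\|_A.
\label{mod}
\end{equation}
Thus $v_b(p/2A)\,v_a(\theta p/2A)\,\|L_pf\|_{4A}\le\|f\|_A$, and the same holds for $R_p$. Let $r_0=\max(1,H_0|\theta|)$, where $|\theta|$ is the operator norm. By~\eqref{w},
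\[
v_b(Hr_0p/A)\le Kv_b(r_0p/A)^2\le KC_0\,v_b(p/2A)\,v_a(\theta p/2A).
\]
This proves~\eqref{L} with $r=Hr_0$. Finally, $|p|^n|\hat f(p)|\le\max_j\|\partial_j^nf\|_{L^1}\le C\|f\|_AA^nb_n$ for all $n$, which is~\eqref{F}.

\medskip
The next lemma shows that the star product of two widely separated functions is small in the norms of $E$.

\medskip
{\bf Lemma~2:} {\it Let $s=8rH^2$. For all $A>0$, $f,g\in E_A$ and $y\in\oR^d$,
\[
\|T_yg\star f\|_{sA}\le C\,v_a(y/sA)\,\|g\|_A\|f\|_A,
\]
with $C$ independent of $f$, $g$ and $y$. For $f,g\in E$, the integrals~\eqref{LRint} converge in $E$.

Proof.} Let $A_1=rHA$. By~\eqref{F} and~\eqref{w},
\[
|\hat g(p)|\le C\|g\|_A\,v_b(rp/A_1)\,(1+|p|)^{-d-1},
\]
and similarly for $\hat f$. Together with~\eqref{L} for the index $A_1$, this proves the last assertion. Now put $h=T_yg\star f$. A translation does not change the modulus of the Fourier transform. We apply the first formula in~\eqref{LRint} to $h$ and the second to $T_{-y}h=g\star T_{-y}f$, and obtain
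\[
\|h\|_{4A_1}+\|T_{-y}h\|_{4A_1}\le C\|g\|_A\|f\|_A.
\]
Consequently,
\[
|\partial^\on h(\xi)|\le C\|g\|_A\|f\|_A(4A_1)^{|\on|}b_{|\on|}\,v_a(t/4A_1),\qquad t=\max(|\xi|,|\xi-y|).
\]
Since $t\ge|\xi|$, $t\ge|y|/2$ and $sA=8HA_1$, the last factor is at most
$Kv_a(t/4HA_1)^2\le Kv_a(\xi/sA)\,v_a(y/sA)$. The lemma follows.

\medskip
We now fix an arbitrary window $\chi\in E$ with $\int|\chi|^2d\xi=1$. For $z=(x,p)\in\oR^{2d}$ and $u\in E'$, let
\[
\chi_z(\xi)=e^{ip\xi}\chi(\xi-x),\qquad Vu(z)=\langle u,\overline{\chi_z}\rangle.
\]
From~\eqref{T} and~\eqref{mod},
\begin{equation}
v_a(x/A)\,v_b(p/A)\,\|\chi_z\|_{4A}\le\|\chi\|_A.
\label{packet}
\end{equation}
In the projective case $v_b$ has no zeros, because~\eqref{F} holds for $\chi$ with every $A$. So in both cases $\chi_z\in E$ and $Vu$ is continuous. In the rest of the paper, $y$ denotes the combination
\[
y=x+\tfrac12\theta p.
\]
It enters through the identities
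\begin{equation}
\chi_z=L_pT_y\chi,\qquad\overline{\chi_z}=R_{-p}T_y\bar\chi.
\label{fact}
\end{equation}
We introduce the weights
\[
m_{A,B}(z)=m^\theta_{A,B}(z)=w_a(y/A)\,v_b(p/B),
\]
which decrease with $A$ and increase with $B$. By~\eqref{w}, we have $w_a(y/HA)\le Kw_a(y/A)\,v_a(y/HA)$ and $v_b(p/B)\le Kv_b(p/HB)^2$. Hence
\begin{equation}
(1+|z|)^Nm_{HA,B}(z)\le C\,m_{A,HB}(z)\qquad\text{for each $N$}.
\label{poly}
\end{equation}
By~\eqref{fact}, $\chi_z\star f=L_p(T_y\chi\star f)$. Applying~\eqref{L} with the index $rB$, and then Lemma~2 with the index $A_0$, we arrive at our basic estimate:
\begin{equation}
m_{A,B}(z)\,\|\chi_z\star f\|_{sB}\le C\|\chi\|_{A_0}\|f\|_{A_0}\qquad\text{whenever }A,B\ge sA_0.
\label{key}
\end{equation}

\medskip
{\bf Lemma~3:} {\it Let $u\in E'$. Then
\begin{equation}
\langle u,h\rangle=(2\pi)^{-d}\int Vu(z)\,\langle\chi_z,h\rangle\,dz\qquad\text{for all }h\in E.
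\label{inv}
\end{equation}
If $f\in E$ and $u\star f\in E$, then $\widehat{u\star f}(p)=\langle u,R_{-p}f\rangle$. In particular, if $u\star T_y\bar\chi\in E$, then}
\begin{equation}
Vu(y-\tfrac12\theta p,p)=(u\star T_y\bar\chi)^\wedge(p).
\label{VF}
\end{equation}

The first identity is the usual inversion formula, and the second is a variant of the twisted convolution formula in Theorem~5 of~\cite{S11}. The Appendix checks both in the present generality.

\section{Exact description of the multiplier algebras}

Let $\mathcal R_\theta$ be the set of functions $\rho\colon\oR^{2d}\to[0,\infty)$ for which there is an $A$ such that $\rho\,m^\theta_{A,B}$ is bounded for every $B$ [there is a $B$ such that $\rho\,m^\theta_{A,B}$ is bounded for every $A$].

\medskip
{\bf Theorem~1:} {\it Let $\theta$ be any real antisymmetric matrix. A functional $u\in E'$ belongs to $\M_{\theta,L}(E)$ if and only if
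\begin{equation}
|Vu(x,p)|\le C\,w_a\!\left(\frac{x+\frac12\theta p}{A}\right)v_b\!\left(\frac pB\right)\qquad\text{for enough pairs }(A,B).
\label{crit}
\end{equation}
In that case, for every $f\in E$,
\begin{equation}
u\star f=(2\pi)^{-d}\int Vu(z)\,\chi_z\star f\,dz,
\label{rep}
\end{equation}
and the integral converges absolutely in $E$. The topology of $\M_{\theta,L}(E)$ is defined by the seminorms
\[
N_\rho(u)=\sup_z\rho(z)\,|Vu(z)|,\qquad\rho\in\mathcal R_\theta.
\]
Replacing $\theta$ by $-\theta$ describes $\M_{\theta,R}(E)$, and using both signs describes $\M_\theta(E)$.

Proof.} Let $u\in\M_{\theta,L}(E)$. In the inductive case, take any $A$ with $\chi\in E_A$. By~\eqref{T}, the functions $v_a(y/A)T_y\bar\chi$, $y\in\oR^d$, form a bounded set in $E$. Its image under $f\mapsto u\star f$ is bounded in some $E_B$, that is,
\begin{equation}
\|u\star T_y\bar\chi\|_B\le Cw_a(y/A).
\label{nec}
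\end{equation}
This inequality persists when $A$ is decreased. In the projective case, for every $B$ there is an $A$ with $\|u\star f\|_B\le C\|f\|_{2A}$, and~\eqref{T} again gives~\eqref{nec}. Thus~\eqref{nec} holds for enough pairs, and~\eqref{crit} follows from~\eqref{VF} and~\eqref{F}.

Conversely, assume~\eqref{crit}. By~\eqref{poly}, we then have
\begin{equation}
(1+|z|)^{2d+1}|Vu(z)|\le C\,m_{A,B}(z)\qquad\text{for enough pairs }(A,B).
\label{crit2}
\end{equation}
Let $f\in E$. In the inductive case, choose $A_0$ with $\chi,f\in E_{A_0}$, put $A=sA_0$, and take $B\ge A$ satisfying~\eqref{crit2}. In the projective case, let $B$ be arbitrary, take $A$ satisfying~\eqref{crit2}, and put $A_0=\min(A,B)/s$. Then~\eqref{key} shows that
\[
\|Vu(z)\,\chi_z\star f\|_{sB}\le C(1+|z|)^{-2d-1}
\]
for some [every] $B$. So the integral in~\eqref{rep} converges in $E$. To identify it, apply~\eqref{inv} to $h=f\star g$ with $g\in E$, and use $\langle\chi_z,f\star g\rangle=\langle\chi_z\star f,g\rangle$. This proves~\eqref{rep}, and in particular $u\star f\in E$.

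We turn to the topology. Given $Q$ and $\nu$ as in~\eqref{op}, we claim that
\begin{equation}
\rho_0(z)=\sup_{f\in Q}\nu(\chi_z\star f)\quad\text{belongs to }\mathcal R_\theta.
\label{rho0}
\end{equation}
Indeed, $Q\cup\{\chi\}$ is bounded in some [every] $E_{A_0}$, and $\nu\le C\|\cdot\|_{sB}$ for every [some] $B$, so the claim follows from~\eqref{key}. By~\eqref{poly}, the function $\rho=(1+|z|)^{2d+1}\rho_0$ also belongs to $\mathcal R_\theta$, and~\eqref{rep} gives $\sup_{f\in Q}\nu(u\star f)\le CN_\rho(u)$.

For the opposite inequality, let $\rho\in\mathcal R_\theta$, regarded as a function of $(y,p)$. We majorize it by a product $\lambda(y)\mu(p)$. In the inductive case, take $A$ as in the definition of $\mathcal R_\theta$, increase it so that $\chi\in E_A$, and put
\[
\lambda(y)=v_a(y/A),\qquad\mu(p)=\sup_y\rho\,w_a(y/A).
\]
In the projective case, take $B$ as in the definition of $\mathcal R_\theta$ and put
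\[
\lambda(y)=\sup_p\rho\,v_b(p/B),\qquad\mu(p)=w_b(p/B).
\]
In both cases $\lambda$ and $\mu$ are finite and $\rho\le\lambda\mu$. The function $\mu(p)v_b(p/B)$ is bounded for every [some] $B$. By~\eqref{F}, the seminorm $\nu(h)=\sup_p\mu(p)|\hat h(p)|$ is therefore continuous on $E$. The function $\lambda(y)w_a(y/A)$ is bounded for the chosen [for every] $A$. By~\eqref{T}, the set $Q=\{\lambda(y)T_y\bar\chi\colon y\in\oR^d\}$ is therefore bounded in $E$. Now~\eqref{VF} yields $N_\rho(u)\le\sup_{f\in Q}\nu(u\star f)$. The last assertion of the theorem follows from~\eqref{LR}.

\medskip
{\it Remark:} At $\theta=0$, the theorem gives the equality of sets $M(E)=\E$, familiar from~\cite{P,DN1}. We include the argument because its first half is needed later. Let $\chi\in E_{A_0}$, $A\ge2HA_0$ and $B\ge A_0$. If $u\in\E_{A,B}$, the Leibniz rule and~\eqref{w} give
\[
|\partial^\on(u\,T_x\bar\chi)(\xi)|\le C(2B)^{|\on|}b_{|\on|}\,w_a(2x/A)\,v_a((\xi-x)/HA_0).
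\]
Arguing as for~\eqref{F}, we obtain
\begin{equation}
u\in\E_{A,B}\quad\Longrightarrow\quad|Vu|\le C\,m^0_{A/2,2B},
\label{EV}
\end{equation}
and so $\E\subset M(E)$. In the same way, $m^0_{A,B}(z)|\partial^\on\chi_z(\xi)|\le C(2B)^{|\on|}b_{|\on|}w_a(2\xi/A)$. If $u\in M(E)$, then by~\eqref{crit2} the function $(2\pi)^{-d}\int Vu(z)\chi_z(\xi)\,dz$ belongs to $\E$. It represents $u$ by~\eqref{inv} and Fubini's theorem.

\section{Do the multiplier algebras depend on $\theta$?}

The answer is governed by the functions
\[
\kappa_{A,B}(t)=w_a(t/A)\,v_b(t/B),\qquad t\ge0.
\]
Given two matrices $\theta$ and $\theta'$, let $\sigma=\max(1,|\theta-\theta'|)$. The first two inequalities in~\eqref{w} give
\begin{equation}
m^\theta_{A,B}(z)\le K\,\kappa_{A/\sigma,HB}(|p|)\;m^{\theta'}_{A/2,HB}(z).
\label{shear}
\end{equation}
By the last inequality in~\eqref{w}, $\kappa_{A,B}$ is bounded whenever $A\ge H_0B$. Combined with~\eqref{EV} and Theorem~1, this already recovers the inclusion $\breve\E\subset\M_\theta(E)$ of~\cite{S11,S21}.

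\medskip
{\bf Theorem~2:} {\it Suppose that $(b_n/a_n)^{1/n}\to0$. Then, for every $\theta$,
\[
\M_{\theta,L}(E)=\M_{\theta,R}(E)=\M_\theta(E)=M(E)
\]
as locally convex spaces, and their elements are exactly the functions in $\E$. In particular, \eqref{rigid} holds for every nontrivial space $S^\beta_\alpha$ with $\alpha>\beta\ge0$.

Proof.} For any $A$ and $B$, we have $b_n\le C(A/B)^na_n$, whence $w_a(t/A)\le Cw_b(t/B)$. Thus every $\kappa_{A,B}$ is bounded, and~\eqref{shear} becomes $m^\theta_{A,B}\le Cm^{\theta'}_{A/2,HB}$. This holds for all $\theta$, $\theta'$, $A$ and $B$. Consequently, neither condition~\eqref{crit} nor the set $\mathcal R_\theta$ depends on $\theta$. It remains to apply Theorem~1 and the remark after it.

\medskip
For $\alpha>\beta$, every one-sided Moyal multiplier of $S^\beta_\alpha$ is thus two-sided and is a smooth function. Moreover, the whole space $M(S^\beta_\alpha)$ is an algebra under each of the products $\star_\theta$.

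To treat the remaining cases, we use lacunary sums of wave packets. This is a standard device for constructing distributions with a prescribed wave front set (cf.~\cite{CS}).

\medskip
{\bf Lemma~4:} {\it Let $|z_1|\ge1$ and $|z_{j+1}|\ge2|z_j|$. Then $u=\sum_j\chi_{z_j}$ is a tempered distribution and $|Vu(z_j)|\to1$. It belongs to $\M_{\theta,L}(E)$ if and only if $\liminf_jm^\theta_{A,B}(z_j)>0$ for enough pairs $(A,B)$.

Proof.} For $h\in S$, the function $\langle\chi_z,h\rangle$ decreases rapidly in $z$, so the series converges in $S'$. We have $V\chi_z(z)=1$ and $|V\chi_{z'}(z)|=|V\chi(z-z')|\le C|z-z'|^{-2}$. For $k\ne j$, we have $|z_j-z_k|^2\ge|z_j||z_k|/4$. Hence $|Vu(z_j)-1|\le C/|z_j|$, and the condition is necessary by Theorem~1.

If the condition holds, then by~\eqref{poly}, $\liminf_jm_{A,B}(z_j)/|z_j|>0$ for enough pairs. Given $f\in E$, choose the indices as in the proof of~\eqref{rep}. By~\eqref{key}, for some [every] $B$ we have $\|\chi_{z_j}\star f\|_{sB}\le C/|z_j|$ for all large $j$. So the series $\sum_j\chi_{z_j}\star f$, whose sum is $u\star f$, converges in $E$.

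\medskip
{\bf Theorem~3:} {\it Consider the condition
\begin{equation}
\text{there is a sequence $t_j\to\infty$ with $\liminf_j\kappa_{A,B}(t_j)>0$ for enough pairs $(A,B)$.}
\label{D}
\end{equation}
\begin{itemize}
\item[\rm(a)] If~\eqref{D} fails, then $\M_{\theta,L}(E)=\M_{\theta,R}(E)=\E$ as sets, for every $\theta$.
\item[\rm(b)] Suppose that~\eqref{D} holds, as it does when $a=b$. Let $\Theta$ be a finite or countable set of antisymmetric matrices, and let $\theta_0$ be an antisymmetric matrix outside $\Theta$. Then some tempered distribution belongs to $\M_{\theta,L}(E)$ for all $\theta\in\Theta$, but not to $\M_{\theta_0,L}(E)$. In particular, $\M_{\theta,L}(E)\subset\M_{\theta',L}(E)$ only if $\theta'=\theta$, and $\M_\theta(E)\subset\M_{\theta'}(E)$ only if $\theta'=\pm\theta$.
\end{itemize}

Proof.} (a) Let $u\in\M_{\theta,L}(E)$ and let $\theta'$ be arbitrary. By Theorem~1, there are pairs $(A_k,B_k)$, $k=1,2,\dots$, with $A_k=k$ [with $B_k=1/k$] such that $|Vu|\le C_km^\theta_{A_k,B_k}$. Put $\kappa_k=\kappa_{A_k/\sigma,HB_k}$ and fix $k_0$. We claim that for some $N\ge k_0$,
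\[
\min_{k_0\le k\le N}\kappa_k(t)\le1\qquad\text{for all }t\ge N.
\]
Otherwise, for each $N\ge k_0$ there is a $t_N\ge N$ with $\kappa_k(t_N)>1$ for $k_0\le k\le N$. Then $\liminf_N\kappa_k(t_N)\ge1$ for every $k\ge k_0$. Since $\kappa_{A,B}$ decreases with $A$ and increases with $B$, this implies~\eqref{D}, contrary to the assumption.

For $t\le N$, the minimum is also bounded, because $w_a$ is finite. At each point $z$, we apply~\eqref{shear} with the index $k$ that attains the minimum for $t=|p|$. This gives
\[
|Vu|\le C\,m^{\theta'}_{A,B},\qquad A=\tfrac12\min_{k_0\le k\le N}A_k,\quad B=H\max_{k_0\le k\le N}B_k.
\]
Here $A=k_0/2$ [$B=H/k_0$], and $k_0$ is arbitrary. So $u\in\M_{\theta',L}(E)$ by Theorem~1. All the left algebras therefore coincide with $M(E)=\E$.

(b) Choose $p_0$ with $|p_0|=1$ outside the kernels of all the matrices $\theta-\theta_0$, $\theta\in\Theta$. Put $z_j=t_j(-\frac12\theta_0p_0,\,p_0)$, passing to a subsequence so that Lemma~4 applies. Then
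\[
m^\theta_{A,B}(z_j)=w_a(c_\theta t_j/A)\,v_b(t_j/B),\qquad c_\theta=\tfrac12|(\theta-\theta_0)p_0|.
\]
For $\theta=\theta_0$, this tends to zero for all $A$ and $B$. For $\theta\in\Theta$, it equals $\kappa_{A/c_\theta,B}(t_j)$. By~\eqref{D} and Lemma~4, the sum $\sum_j\chi_{z_j}$ has the required properties. The last assertions follow on taking $\Theta=\{\theta\}$ and $\Theta=\{\theta,-\theta\}$. Finally, if $a=b$, then $\kappa_{A,A}\equiv1$ and~\eqref{D} holds.

\section{The case of the spaces $S^\beta_\alpha$}

In this section, $E=S^\beta_\alpha$ with $\alpha\ge\beta>0$, and we write
\[
Y=|x+\tfrac12\theta p|^{1/\alpha},\qquad P=|p|^{1/\beta}.
\]
Since $\frac12e^{\tau/2}\le\sup_n\tau^n/n!\le e^\tau$ for $\tau\ge0$, condition~\eqref{crit} takes the form~\eqref{gev}. Likewise, $\rho\in\mathcal R_\theta$ means that there is an $\eta>0$ such that $\rho\le C_\gamma e^{\gamma P-\eta Y}$ for all $\gamma>0$. From~\eqref{packet} and the inequality $|x|^{1/\alpha}\le C(1+Y+P)$, every $u\in E'$ satisfies
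\begin{equation}
|Vu|\le C_\gamma e^{\gamma(Y+P)}\qquad\text{for all }\gamma>0.
\label{apriori}
\end{equation}
This lets us replace the family of estimates~\eqref{gev} by a single one.

\medskip
{\bf Theorem~4:} {\it A functional $u\in(S^\beta_\alpha)'$ belongs to $\M_{\theta,L}(S^\beta_\alpha)$ if and only if there are $\epsilon,C>0$ such that
\begin{equation}
|Vu|\le Ce^{-\epsilon P}\qquad\text{in the region }Y\le\epsilon P.
\label{single}
\end{equation}

Proof.} If~\eqref{gev} holds with $\eta=1$, then~\eqref{single} holds with $\epsilon=\delta/2$. Conversely, assume~\eqref{single} and let $\eta>0$. Choose $\gamma\in(0,\epsilon]$ with $\gamma(1+2/\epsilon)\le\eta$. In the region $Y\ge\epsilon P$, we have $\gamma(Y+P)\le\eta Y-\gamma P$. Using~\eqref{apriori} there and~\eqref{single} elsewhere, we obtain~\eqref{gev} with $\delta=\gamma$.

\medskip
For $\alpha=\beta\ge1/2$, the regions in~\eqref{single} are cones, and the theorem can be stated in terms of a global wave front set of the kind studied in~\cite{H,CS}. Let $\chi$ be a Gaussian. A point $z_0\ne0$ lies outside $\WF^\beta(u)$ if $|Vu(z)|\le Ce^{-\epsilon|z|^{1/\beta}}$ in an open cone containing $z_0$, for some $\epsilon,C>0$. We put
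\[
\Lambda_\theta=\{(x,p)\colon x+\tfrac12\theta p=0\}.
\]

{\it Corollary: A functional $u\in(S^\beta_\beta)'$ belongs to $\M_{\theta,L}(S^\beta_\beta)$ if and only if $\WF^\beta(u)$ does not meet $\Lambda_\theta$. Hence
\[
\M_\theta(S^\beta_\beta)=\{u\colon\WF^\beta(u)\cap(\Lambda_\theta\cup\Lambda_{-\theta})=\emptyset\}.
\]
Furthermore, $u$ is a multiplier for all $\theta$ at once if and only if $\WF^\beta(u)$ contains no point $(x,p)$ with $p\ne0$ and $px=0$.

Proof.} On the unit sphere, the cones $Y\le\epsilon P$ cut out compact neighborhoods of the trace of $\Lambda_\theta$, which shrink to that trace as $\epsilon\to0$. On each of these cones, $|p|\le|z|\le C|p|$. The first assertion therefore follows from Theorem~4 by compactness. For the last, note that for a fixed $p\ne0$ the vectors $\theta p$ fill the orthogonal complement of $p$.

\medskip
For example, $V\delta(x,p)=\bar\chi(-x)$ for the Dirac function, so it is a multiplier of $S^\beta_\beta$ exactly when $\det\theta\ne0$. The invertibility assumption in~\eqref{old} thus cannot be dropped. Next, let $u=e^{i\xi W\xi/2}$ with $W$ real and symmetric. Then $|Vu(x,p)|$ is a Gaussian function of $p-Wx$, so $u$ is a multiplier exactly when $\det(I+\frac12\theta W)\ne0$. A similar behavior of quadratic exponentials is known for the Schwartz space~\cite{G}.

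We now compare the multiplier algebras with the subspaces in~\eqref{old}, and settle a question about their topology. Theorem~4 of~\cite{S11} states that $\M_\theta(S^\beta_\alpha)$ is complete, nuclear and semireflexive. Part (b) below shows that the last property cannot be strengthened to reflexivity. For $\theta=0$, results of this kind are due to Debrouwere and Neyt~\cite{DN1,DN2}.

\medskip
{\bf Theorem~5:} {\it Let $\alpha\ge\beta>0$.
\begin{itemize}
\item[\rm(a)] There is a tempered distribution that belongs to $\M_\theta(S^\beta_\alpha)$ for every $\theta$, but not to $C'(S^\beta_\alpha)$. For $\alpha=\beta$, it does not even belong to $C'(S^\beta_\beta)+M'(S^\beta_\beta)$.
\item[\rm(b)] None of the algebras $\M_{\theta,L}(S^\beta_\alpha)$, $\M_{\theta,R}(S^\beta_\alpha)$, $\M_\theta(S^\beta_\alpha)$ is barrelled. Hence none is reflexive.
\end{itemize}

Proof.} (a) Let $e$ be the first basis vector, $z_j=(2^{j\alpha/\beta}e,\,2^je)$ and $u=\sum_j\chi_{z_j}$. The first coordinate of $\theta e$ is zero, so $Y\ge P$ at the points $z_j$ for every $\theta$. By Lemma~4, $u$ belongs to all the algebras $\M_{\theta,L}$, and $|Vu(z_j)|\to1$. On the other hand, by~\eqref{EV}, each $u'\in C'(S^\beta_\alpha)=\breve\E$ satisfies
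\[
|Vu'(x,p)|\le C_\eta\exp\{\eta|x|^{1/\alpha}-\delta|p|^{1/\beta}\}
\]
with a fixed $\delta>0$ and all $\eta>0$, whatever the window. Hence $Vu'(z_j)\to0$. The space $M'(S^\beta_\beta)$ is the Fourier image of $C'(S^\beta_\beta)$~\cite{P,S11}. The Fourier transformation, applied to both the functional and the window, interchanges $|x|$ and $|p|$ in this estimate. So $Vu'(z_j)\to0$ also for $u'\in M'(S^\beta_\beta)$.

(b) Let $\rho=\exp\{-Y^2/(1+Y+P)\}$ and $N(u)=\sup_z\rho(z)|Vu(z)|$. This seminorm is finite on $\M_{\theta,L}$. Indeed, by Theorem~4, $Vu$ is bounded in some region $Y\le\epsilon P$. Outside that region, $\rho\le Ce^{-c(Y+P)}$ with $c>0$, and~\eqref{apriori} applies. Each functional $u\mapsto Vu(z)$ is continuous by Theorem~1, so $N$ is lower semicontinuous. If $\M_{\theta,L}$ or $\M_\theta$ were barrelled, $N$ would be continuous on $\M_\theta$. We would then have, for suitable $Q$ and $\nu$,
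\[
\rho(z)\le N(\chi_z)\le\sup_{f\in Q}\nu(\chi_z\star_\theta f)+\sup_{f\in Q}\nu(\chi_z\star_{-\theta}f).
\]
By~\eqref{rho0}, there would be an $\eta>0$ such that
\[
\rho(z)\le C_\gamma\exp\bigl\{\gamma P-\eta\min(|y|,|y-\theta p|)^{1/\alpha}\bigr\}\qquad\text{for all }\gamma>0.
\]
For each $p$, choose $y$ with $Y=\eta P/2$. Replacing $y$ by $-y$ if necessary, we may assume that $|y-\theta p|\ge|y|$. At such points, the left-hand side is at least $e^{-\eta^2P/4}$, while the right-hand side equals $C_\gamma e^{(\gamma-\eta^2/2)P}$. For $\gamma<\eta^2/4$ and $P\to\infty$, this is a contradiction. The right algebra is covered by~\eqref{LR}.

\section{A special property of the algebra $\M_\theta(S^{1/2}_{1/2})$}

Formula~\eqref{VF} shows that the single product $u\star\bar\chi$ carries the values of $Vu$ on $\Lambda_\theta$ only, whereas Theorem~4 involves a conic neighborhood of this subspace. For $\beta=1/2$, analytic continuation closes the gap. We write $\zeta^2=\sum_j\zeta_j^2$ for real or complex $\zeta$.

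\medskip
{\bf Theorem~6:} {\it Let $\lambda>0$ and $g_\lambda(\xi)=e^{-\lambda\xi^2/2}$. If $2/\lambda$ is not an eigenvalue of $i\theta$, then for every $u\in(S^{1/2}_{1/2})'$,
\[
u\in\M_{\theta,L}(S^{1/2}_{1/2})\quad\Longleftrightarrow\quad u\star_\theta g_\lambda\in S^{1/2}_{1/2}.
\]
If $2/\lambda$ is an eigenvalue, there is a tempered distribution $u\notin\M_{\theta,L}(S^{1/2}_{1/2})$ with $u\star_\theta g_\lambda=0$.

Proof.} Let $\chi$ be the normalized positive multiple of $g_\lambda$, and put $D=I-\frac i2\lambda\theta$. The map $\zeta\mapsto e^{-i\zeta(\cdot)}\chi$ is holomorphic from $\oC^d$ to $S^{1/2}_{1/2}$, being locally bounded and pointwise holomorphic. So the function $F(\zeta)=\langle u,e^{-i\zeta(\cdot)}\chi\rangle$ is entire, and
\begin{equation}
Vu(x,p)=e^{-\lambda x^2/2}F(p+i\lambda x),\qquad p+i\lambda x=Dp+i\lambda y.
\label{Barg}
\end{equation}

Suppose that $D$ is invertible and $u\star\chi\in S^{1/2}_{1/2}$. The Fourier transform $G$ of this function also lies in $S^{1/2}_{1/2}$. Hence~\cite{GS} it extends to an entire function with
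\[
|G(k)|\le C\exp\{-c|\operatorname{Re}k|^2+c'|\operatorname{Im}k|^2\},\qquad c>0.
\]
By~\eqref{VF} and~\eqref{Barg} with $y=0$, we have $G(k)=e^{-\lambda(\theta k)^2/8}F(Dk)$ for real $k$, and therefore for all $k\in\oC^d$. Taking $k=p+i\lambda D^{-1}y$, we obtain
\[
Vu(x,p)=G(k)\exp\left\{\tfrac\lambda2\left[(\tfrac12\theta k)^2-(y-\tfrac12\theta p)^2\right]\right\}.
\]
The expression in square brackets is a quadratic form in $(y,p)$ that vanishes at $y=0$, and $|k-p|\le C|y|$. Consequently,
\[
|Vu(x,p)|\le C\exp\{-c|p|^2+c''(|y||p|+|y|^2)\}.
\]
This implies~\eqref{single} for small $\epsilon$, so $u$ is a left multiplier by Theorem~4. The reverse implication holds by definition.

Now let $D$ be singular. Choose $\omega\in\oC^d\setminus\{0\}$ with $\omega\cdot Dp=0$ for all $p$, and $y_0\in\oR^d$ with $\omega\cdot y_0\ne0$. Let $z_j=(y_0-\frac12\theta p_j,\,p_j)$ be a sequence as in Lemma~4, and put
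\[
u_0=\sum_j\chi_{z_j},\qquad u=(\omega\cdot\partial-\lambda\,\omega\cdot\xi)u_0.
\]
Transferring the differential operator to $\overline{\chi_z}$, we find
\[
Vu=i\,\omega\cdot(p+i\lambda x)\,Vu_0=-\lambda(\omega\cdot y)\,Vu_0.
\]
Thus $Vu$ vanishes on $\Lambda_\theta$. By~\eqref{fact}, this means that $\langle u,R_q\chi\rangle=0$ for all $q$, and so $u\star\chi=0$ by~\eqref{LRint}. But $|Vu(z_j)|\to\lambda|\omega\cdot y_0|\ne0$, while $m_{A,B}(z_j)\to0$ for all $A$ and $B$. By Theorem~1, $u$ is not a left multiplier.

\section{Concluding remarks}

The criterion carries over to other orderings, for which inclusion theorems were given in~\cite{S20,S21}. Let $J$ multiply Fourier transforms by $e^{ipWp/2}$, with $W$ real and symmetric, and suppose that $J$ is an automorphism of $E$. The left multipliers for the product $J^{-1}(Jf\star_\theta Jg)$ form the space $J^{-1}\M_{\theta,L}(E)$. Up to a phase, $J\chi_{(x,p)}$ equals $(J\chi)_{(x-Wp,\,p)}$. Applying Theorem~1 with the window $J\chi$, we see that these multipliers are described by~\eqref{crit} with $x+\frac12\theta p-Wp$ in place of $x+\frac12\theta p$. Inequality~\eqref{shear} does not use antisymmetry, so under the hypothesis of Theorem~2 they are again the pointwise multipliers.

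Theorems~1--3 hold for both the inductive and the projective spaces. Theorem~4, and the results derived from it, rest on the bound~\eqref{apriori}, which is specific to the inductive case. We have not examined whether the multiplier algebras of the projective spaces are barrelled. Under the hypothesis of Theorem~2, this question reduces to the one for pointwise multipliers studied in~\cite{DN1,DN2}.

\section*{Appendix: Proof of Lemma~3}

Let $h\in E$. The number $\langle\chi_z,h\rangle$ is the Fourier transform of $h\,T_x\chi$ at the point $-p$. Lemma~2 for $\theta=0$, together with~\eqref{F}, therefore gives
\[
|\langle\chi_z,h\rangle|\le C\,v_a(x/A)\,v_b(p/A)
\]
for some [every] $A$, and we may assume that $\chi\in E_A$. By~\eqref{w} and by~\eqref{packet} with the index $HA$, the norm $\|\langle\chi_z,h\rangle\overline{\chi_z}\|_{4HA}$ decreases faster than any inverse power of $|z|$. Hence the integral
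\[
(2\pi)^{-d}\int\langle\chi_z,h\rangle\,\overline{\chi_z}\,dz
\]
converges in $E$. By Fourier inversion in $p$, its value at $\xi$ is $\int h(\xi)|\chi(\xi-x)|^2dx=h(\xi)$. Applying $u$ gives~\eqref{inv}.

Now suppose that $h=u\star f\in E$. The integrals~\eqref{LRint} converge in $E$. So, for every $g\in E$,
\[
\int\hat g(q)\,\langle u,R_qf\rangle\,dq=(2\pi)^d\langle u,f\star g\rangle=(2\pi)^d\langle h,g\rangle=\int\hat g(q)\,\hat h(-q)\,dq,
\]
and both integrals converge absolutely. Let $\Delta(q)=\langle u,R_qf\rangle-\hat h(-q)$, which is a continuous function. Replacing $g$ by its translates shows that the Fourier transform of the integrable function $\hat g\Delta$ vanishes, whence $\hat g\Delta=0$. We may take for $\hat g$ any translate of $\hat\chi$, and so $\Delta=0$. Formula~\eqref{VF} follows by putting $f=T_y\bar\chi$ and using~\eqref{fact}.

\end{document}
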